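\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}

\title[Waves and taut foliations]{Waves and taut foliations in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An unknotting tunnel of a knot $K$ in $S^3$ is built by a unique sequence of cablings, recorded by its Cho--McCullough slopes $m_0, m_1, \dots, m_n$. We prove that if even one of the rational numbers $m_1, \dots, m_n$ is not an integer, then $K$ is persistently foliar. So the meridian, which is the slope determined by Berge's distinguished wave, is the only slope whose filling has no co-oriented taut foliation. There is no restriction on the depth of the tunnel or on the remaining slopes.

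\noindent It follows that:
\begin{itemize}
\item The L-space knot conjecture of Delman and Roberts holds for all of these knots, and none of their nontrivial surgeries is an L-space.
\item For every tunnel of an L-space knot, the slopes $m_1, \dots, m_n$ are integers.
\end{itemize}
The proof follows a foliated neighborhood of a genus two Heegaard surface, pinched along one rectangle, through the cabling sequence. A nonintegral cabling moves the rectangle onto a wave, and every later cabling keeps it on one.
\end{abstract}

\maketitle

\begin{center}
{CONTENTS}
\end{center}
\noindent \textbf{Section \ref{intro})} Introduction.

\noindent \textbf{Section \ref{prelim})} Preliminaries.

\noindent \textbf{Section \ref{layers})} Layers over genus two Heegaard diagrams.

\noindent \textbf{Section \ref{foliations})} Wave layers yield taut foliations.

\noindent \textbf{Section \ref{erasing})} Curves which miss the source can be erased.

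\noindent \textbf{Section \ref{cabling})} Layers persist under cabling.

\noindent \textbf{Section \ref{first})} The first cabling yields seam layers.

\noindent \textbf{Section \ref{end})} Tunnels with a nonintegral slope, and the tunnels that remain.

\section{Introduction}
\label{intro}

The exterior of a tunnel-number-one knot $K$ in $S^3$ has the form $H[R]$, a genus two handlebody $H$ with a 2-handle attached along a nonseparating curve $R$. Berge \cite{B20} showed that $R$ carries a distinguished wave, and that only the slope determined by this wave can fill $H[R]$ to give $S^3$, $S^1 \times S^2$, or $(S^1 \times S^2)\,\#\,L(p,q)$. This paper concerns the fillings along all the other slopes.

A knot is \emph{persistently foliar} if, for each nonmeridional slope, its exterior has a co-oriented taut foliation meeting the boundary transversely in a linear foliation of that slope. Every nontrivial surgery on such a knot has a co-oriented taut foliation, and so is not an L-space \cite{OS04, Bo16, KR17}. The L-space conjecture \cite{BGW13, J15} predicts that, conversely, an irreducible rational homology sphere which is not an L-space has such a foliation. Its version for knots, due to Delman and Roberts \cite{DR20}, says that a knot is persistently foliar unless it has a nontrivial L-space surgery or a reducible surgery.

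Cho and McCullough \cite{CM09} parameterized all tunnels of knots in $S^3$. The parameters of a tunnel are a class $m_0 \in \mathbb{Q}/\mathbb{Z}$, rational numbers $m_1, \dots, m_n$, and $n-1$ binary digits. Apart from the requirement that the $m_i$ with $i \geq 1$ have odd numerators, and a similar one for $m_0$, they can be chosen freely.

\begin{thm}\textbf{\emph{One nonintegral slope makes a knot persistently foliar.}}
\label{main}

Suppose $K$ is a knot in $S^3$ with an unknotting tunnel whose slopes are $m_0, m_1, \dots, m_n$. If $m_i \notin \mathbb{Z}$ for some $i \geq 1$, then $K$ is persistently foliar.
\end{thm}

Some consequences, taken up in Section \ref{end}, are:
\begin{itemize}
\item The conjecture of Delman and Roberts holds for these knots. Each nontrivial surgery on one of them has a co-oriented taut foliation and is not an L-space.
\item If a knot has a nontrivial L-space surgery, then $m_1, \dots, m_n$ are integers for each of its tunnels.
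\item Almost every tunnel, counted by its parameters, is a tunnel of a persistently foliar knot.
\end{itemize}
The exception for integers is needed, since torus knots have tunnels of every depth with integral slopes \cite{CM09b}. Theorem \ref{main} does not decide which of the knots with integral slopes are persistently foliar, and it draws no conclusion from $m_0$. So the conjecture is not settled here for every tunnel-number-one knot.

The closest earlier result is due to Lyu \cite{Ly25}, who proved that a (1,1) knot which is not an L-space knot is persistently foliar. That theorem is sharp for knots with a tunnel of depth one, and its proof takes place on a genus one diagram. Theorem \ref{main} applies at every depth. Other persistently foliar knots have been found by Delman and Roberts \cite{DR20, DR21}, Dunfield \cite{D20}, and Santoro \cite{S24}, using Seifert surfaces, triangulations and knot diagrams. Nie \cite{N26} foliated the surgeries of slope less than $2g-1$ on positive braid knots of genus $g$. For closed irreducible manifolds of genus two, Li \cite{Li22} constructed taut foliations under the hypothesis that the fundamental group is left-orderable.

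Several ingredients come from this earlier work. Building foliations on a Heegaard diagram was proposed by S. Rasmussen. Our layers describe foliations carried by the branched surfaces of \cite{Li22}, where a source sector is also deleted. Lyu \cite{Ly25} used a source sector lying between oppositely directed strands to produce meridional cusps, and used extra cusps to absorb meridional boundary curves. The passage from two meridional cusps to foliations, and the use of infinite concatenations to adjust holonomy, go back to Gabai \cite{G92}; see also \cite{DR20}.

What is new is an induction along the cabling sequence, which never has to locate or remove a sink disk. It has two steps. Section \ref{cabling} thickens one leaf, using a free group of interval homeomorphisms, so as to add the next curve of the sequence to the diagram. Section \ref{erasing} then erases the older curves. An old curve can be erased when it no longer borders the source, and a nonintegral slope is what frees both old curves at once.

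\section{Preliminaries}
\label{prelim}

Let $S^3 = H \cup_\Sigma H'$ be the genus two Heegaard splitting. A \emph{triple} is a set of three disjoint, pairwise nonparallel, nonseparating curves in $\Sigma$ that bound disks in $H'$. Any two curves of a triple form a basis of $H_1(H)$. If $\{x,y,R\}$ is a triple, then $H[R]$ is the exterior of a knot with a tunnel dual to $R$, and $x$ and $y$ represent its meridian.

Let $S(x,y)$ be the four-holed sphere obtained by cutting $\Sigma$ along $x \cup y$. The third curve of a triple cuts $S(x,y)$ into two pairs of pants, each having one copy of $x$ and one copy of $y$ in its boundary. The following is the description of the principal path of a tunnel in \cite{CM09}, stated in terms of curves.

\begin{thm}[\cite{CM09}]\textbf{\emph{Cabling sequences.}}
\label{CM}

Each tunnel of a nontrivial knot is dual to the curve $R_n$ of a sequence of triples $\{x_i,y_i,R_i\}$, $0 \leq i \leq n$, with these properties.
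\begin{enumerate}
\item There is a complete set of meridian disks of $H$, with boundaries $A$ and $B$, such that $|A \cap x_0| = |B \cap y_0| = 1$ and $A \cap y_0 = B \cap x_0 = \emptyset$. The curve $R_0$ is not primitive in $H$.
\item If $i \geq 1$, then $x_i = R_{i-1}$, and $y_i$ is one of $x_{i-1}, y_{i-1}$. Call the other one $z_i$. Then $R_i$ is not isotopic to $z_i$.
\item If $i \geq 1$, then $R_i$ and $z_i$ meet minimally in $2p_i$ points, where $p_i \geq 1$ is the denominator of $m_i$.
\end{enumerate}
\end{thm}

Intervals are compact and oriented, and their homeomorphisms preserve orientation. We write $I * J$ for the interval obtained by placing $J$ above $I$. A \emph{flat bundle} is an interval bundle with locally constant transition maps. Flat bundles over a circle are isomorphic when their holonomies are conjugate. Foliations are $C^0$; their leaves can be smoothed by \cite{C01}.

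\begin{defn}\textbf{Generic homeomorphisms.}

A \emph{bump} of a homeomorphism $h$ of an interval is a component of the complement of its fixed set. On a bump, $h$ either raises all points or lowers all points. Say $h$ is \emph{generic} if its fixed set is a Cantor set, and bumps of both kinds lie between any two bumps.
\end{defn}

The usual back-and-forth matching of bumps shows that any two generic homeomorphisms are conjugate. Nonzero powers of a generic homeomorphism are generic. Fix a generic homeomorphism $U$ of $[-1,1]$ which fixes $0$ and is generic on both $[-1,0]$ and $[0,1]$.

\section{Layers over genus two Heegaard diagrams}
\label{layers}

Let $\alpha = A \cup B$ bound a complete set $\{D_A, D_B\}$ of meridian disks of $H$. Let $\beta$ be a union of disjoint simple closed curves in $\Sigma$, transverse to $\alpha$. We do not require $\alpha$ and $\beta$ to meet minimally. Cutting $\Sigma$ along $\alpha \cup \beta$ yields the \emph{regions} of the diagram, and the crossings cut $\alpha \cup \beta$ into \emph{edges}.

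\begin{defn}\textbf{Layers.}
\label{layer def}

A \emph{layer} over $(\alpha,\beta)$ consists of a choice of a \emph{short side} and a \emph{long side} for each curve, together with the following data.
\begin{enumerate}
\item Over each region there is a flat bundle, whose fiber may be a single point.
\item Over each edge there is an embedding of flat bundles, from the short side to the long side. Its image is a proper lower segment of each fiber if the edge lies in $\alpha$, and a proper upper segment if the edge lies in $\beta$.
\item At each crossing the four fibers have the form
\[ I, \qquad I * I_\alpha, \qquad I_\beta * I, \qquad I_\beta * I * I_\alpha, \]
and the four embeddings are the inclusions.
\end{enumerate}
By (3), the closed complements of the images in (2) fit together to form a flat bundle over each curve $\gamma$ of the diagram. Its fiber $I_\gamma$ is the \emph{remainder} along $\gamma$, and its holonomy is the \emph{holonomy of $\gamma$}. We require that $A$ and $B$ have trivial holonomy.
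\end{defn}

One may picture a layer as the foliated space between the graphs of two step functions on $\Sigma$. The upper function jumps along $\alpha$, and the lower function jumps along $\beta$. The point of a long fiber at which the short fiber meets the remainder is a \emph{junction point}.

\begin{defn}\textbf{Pinched layers, seam layers and wave layers.}

A layer is \emph{pinched} if the fiber is a point over exactly one region $s$, and $s$ is a rectangle whose sides lie, in order, on $A$, $\beta$, $B$, $\beta$. Then $s$ is the \emph{source}. It lies on the short side of each of its edges. Let $\delta$ be an arc across $s$ joining its two sides on $\beta$. Suppose $\{x,y,z\}$ is a triple.
\begin{enumerate}
\item A \emph{seam layer for $(x,y;z)$} is a pinched layer with $\beta = x \cup y$, in which $\delta$ joins $x$ to $y$, and $z$ is the bandsum of $x$ and $y$ along $\delta$.
\item A \emph{wave layer for $(x;y,z)$} is a pinched layer with $\beta = x$, in which $x$ has trivial holonomy, and surgery on $x$ along the wave $\delta$ yields $y$ and $z$.
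\end{enumerate}
Here $\alpha$ may be any complete set.
\end{defn}

Given a layer, glue its flat bundles together along the embeddings. Then attach $D_A \times I_A$ and $D_B \times I_B$ along the remainders of $A$ and $B$, which is possible because these have trivial holonomy. Call the resulting space $E$. It projects to $\Sigma \cup D_A \cup D_B \subset H$. The local flat sections and the disks $D_A \times \{t\}$ and $D_B \times \{t\}$ assemble into \emph{leaves}, which are surfaces except that they may branch at junction points.

The upper endpoints of the fibers form a copy of $\Sigma$ cut along $\alpha$. Its four boundary circles are capped by the upper and lower faces of $D_A \times I_A$ and $D_B \times I_B$. The resulting sphere $\TT$ is the \emph{top} of $E$. The lower endpoints form a copy $\BB$ of $\Sigma$ cut along $\beta$, which is the \emph{bottom} of $E$. In a pinched layer, $\TT \cap \BB = s$.

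\begin{lem}\textbf{\emph{The leaf through the source.}}
\label{leaf}

In a seam layer or a wave layer, the leaf containing $s$ is obtained from $\TT \cup \BB$ by attaching a surface $Q$, possibly disconnected and noncompact, along some of its boundary circles. We call these the \emph{cusp curves}.

In a seam layer for $(x,y;z)$ there is one cusp curve, homotopic in $\TT \cup \BB$ to $z \subset \BB$. In a wave layer for $(x;y,z)$ there are two, homotopic to $y \subset \BB$ and $z \subset \BB$.
\end{lem}

\begin{proof}
In both cases $\BB$ is connected, so $\TT \cup \BB$ lies in one leaf. This leaf can leave $\TT \cup \BB$ only at a junction point, by continuing over the long side. Over a side of $s$, the junction point is an endpoint of the long fiber, so the leaf stays in $\TT \cup \BB$. Over any other edge, the junction point is interior to the long fiber, and one sheet leaves $\TT \cup \BB$.

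At a crossing, the two junction points in $I_\beta * I * I_\alpha$ are the endpoints of $I$. They coincide only at the corners of $s$. So the cusp curves consist of the arcs of $(\alpha \cup \beta) - \partial s$, joined to one another at the four corners of $s$.

Since $\TT$ is simply connected, the arc $A - \partial s$ is homotopic in $\TT$, relative to its endpoints, to the side of $s$ on $A$. The same holds for $B$. These homotopies turn the cusp curves into the curves obtained by surgery on $\beta$ along $\delta$.
\end{proof}

\begin{lem}\textbf{\emph{Blowing up and trimming.}}
\label{trim}

Suppose $\LL$ is a countable union of leaves of a pinched layer, $\LL$ contains $\TT \cup \BB$, and a flat bundle over $\LL$ is given. Let $\beta'$ be a possibly empty union of disjoint curves, disjoint from $\beta$ and transverse to $\alpha$. Choose a flat section $\tau$ over $\TT$, and a flat section $\sigma$ over each component of $\BB$ cut along $\beta'$, with $\sigma \leq \tau$ over $s$.

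Replace each point of $\LL$ by the interval over it. Then remove from each fiber the part above $\tau$ at its upper end, and the part below $\sigma$ at its lower end. The result is a layer over $(\alpha, \beta \cup \beta')$, once we omit any curve of $\beta'$ along which the two values of $\sigma$ agree. Moreover:
\begin{enumerate}
\item Over $s$ the new fibers are the intervals $[\sigma,\tau]$. No other fiber is a point.
\item Along a curve of $\beta'$, the short side is the side on which $\sigma$ is higher, and the remainder is the interval between the two values of $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
This is Denjoy's construction. Countably many points are replaced in each fiber, so the fibers are still intervals. The transition maps and embeddings extend over the inserted intervals by means of the given flat bundle.

The section $\tau$ is carried to itself across $\beta \cup \beta'$, and $\sigma$ is carried to itself across $\alpha$. So conditions (2) and (3) of Definition \ref{layer def} survive the trimming. An old remainder stays nondegenerate because its two ends were distinct points before the blow-up. For the same reason, the fibers outside $s$ stay nondegenerate.

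Finally, each point of the old remainder along $A$, its endpoints included, lies on a loop which bounds a disk $D_A \times \{t\}$ in its leaf. So the inserted intervals have trivial holonomy around $A$, and the same is true for $B$.
\end{proof}

\section{Wave layers yield taut foliations}
\label{foliations}

\begin{thm}\textbf{\emph{A knot with a wave layer is persistently foliar.}}
\label{foliar}

Suppose $\{x,y,R\}$ is a triple and there is a wave layer for $(R;x,y)$. Then the knot with exterior $M = H[R]$ is persistently foliar.
\end{thm}

\begin{proof}
Let $D_R$ be the core of the 2-handle. Since $R$ has trivial holonomy, we can attach $D_R \times I_R$ to $E$ along the remainder of $R$. Oriented interval bundles are topologically trivial, so the resulting space embeds in $M$ as a neighborhood of $\Sigma \cup D_A \cup D_B \cup D_R$ which is pinched along $s$. Its leaves are co-oriented by the fibers.

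The complement has two components. One is a ball bounded by $\TT$. The other is a collar of $\partial M$, bounded by $\BB$ and the two faces of $D_R \times I_R$. They touch along $s$. Delete the interior of $s$, joining them into a single region $V \cong T^2 \times [0,1]$.

By Lemma \ref{leaf}, the frontier of $V$ contains two cusp curves $c_1$ and $c_2$. They are homotopic to $x$ and $y$, so both are meridians. They cut the frontier into two annuli. The co-orientation points into $V$ on one annulus and out of $V$ on the other.

Orient $c_1$ and $c_2$ so that both represent the same generator of $H_1(M) \cong \mathbb{Z}$. Let $f$ be a homeomorphism of an interval which lowers every interior point. Over $M$ there is a flat bundle whose holonomy around this generator is $f$. Pull it back to the surface $Q$ of Lemma \ref{leaf}, enlarged by the disks $D_R \times \{t\}$ it meets, and blow up that surface. This opens each $c_j$ into an annulus $C_j$ which is transverse to the leaves and has holonomy $f$. We now have a foliation of $M - \operatorname{int} V$.

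Write $V = S^1 \times \Omega$, where the $S^1$ factor is the oriented meridian, with coordinate $\theta$, and $\Omega$ is an annulus with angular coordinate $\psi$. One boundary circle of $\Omega$ corresponds to $\partial M$. The other is a union of four arcs $J_+, e_1, J_-, e_2$. Here $C_j = S^1 \times e_j$, and the co-orientation points into $V$ along $S^1 \times J_+$.

Given $r \in \mathbb{R}$, choose a closed 1-form $\eta$ on $\Omega - (J_+ \cup J_-)$ which equals $r\,d\psi$ near $\partial M$, does not vanish along $e_1$ or $e_2$, and has local primitives tending to $\pm\infty$ at $J_\pm$. The kernel of $d\theta - \eta$, together with the annuli $S^1 \times J_\pm$, foliates $V$ by a stack of chairs. Its co-orientation is the required one along $S^1 \times J_\pm$. A leaf on $C_j$, followed in the direction of increasing $\theta$, moves toward $J_+$, which is the lower end of $e_j$. So its holonomy is conjugate to $f$, and the foliation of $V$ can be glued to the foliation of $M - \operatorname{int} V$. On $\partial M$ the result is the linear foliation $d\theta = r\,d\psi$. Every nonmeridional slope arises in this way.

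It remains to check tautness. Each point of $M - \operatorname{int} V$ lies on a fiber, which is a positive transversal starting on $S^1 \times J_-$ and ending on $S^1 \times J_+$. These two annuli are connected, and an arc in $C_1$ is a positive transversal from the second to the first. So every leaf which meets $M - \operatorname{int} V$ meets a closed transversal. Every leaf in $V$ meets $C_1$, so this accounts for all leaves.
\end{proof}

\section{Curves which miss the source can be erased}
\label{erasing}

\begin{thm}\textbf{\emph{Erasing a curve.}}
\label{erase}

Suppose a pinched layer over $(\alpha,\beta)$ is given, and $\gamma$ is a curve of $\beta$ containing no side of the source. Suppose $\phi \colon H_1(H) \to \mathbb{Z}$ is a homomorphism with $\phi(\gamma) \neq 0$. Then there is a pinched layer over $(\alpha, \beta - \gamma)$ with the same source. If another curve $\gamma'$ of $\beta$ has trivial holonomy and $\phi(\gamma') = 0$, then $\gamma'$ still has trivial holonomy.
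\end{thm}

\begin{proof}
Let $h$ be the holonomy of $\gamma$. Choose a countable dense subset $X$ of the fixed set of $h$, containing the endpoints of $I_\gamma$ and of every bump. Let $\LL$ be the union of the leaves which meet $X$, $\TT$ or $\BB$.

Over $H$ there is a flat bundle with fiber $[-1,1]$ whose holonomy around a loop $\ell$ is $U^{\phi(\ell)}$. Pull it back to $\LL$, and apply Lemma \ref{trim} with $\beta' = \emptyset$ and $\sigma = \tau = 0$. The new layer is pinched and has the same source. The intervals inserted in the remainder of $\gamma'$ have trivial holonomy, since $\phi(\gamma') = 0$.

No fiber on the short side of $\gamma$ was a point. So each of these fibers now begins with a copy $J$ of $[0,1]$, and $J$ lies below every junction point coming from $\alpha$. These copies form a flat bundle over $\gamma$ with generic holonomy. On the long side of $\gamma$, each fiber begins with $I_\gamma * J$, where $I_\gamma$ is the new remainder.

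The holonomy of $I_\gamma * J$ is also generic. It is obtained from $h$ by inserting intervals. A fixed point of $h$ lying in $\LL$ is replaced by an interval with generic holonomy, because its loop projects to $\gamma$. Insertions inside a bump create no fixed points. Since $X$ is dense in the fixed set of $h$, the new fixed set has no interior and no isolated points. Since $X$ contains the endpoints of the old bumps, bumps of both kinds lie between any two bumps.

So there is an isomorphism of flat bundles $J \to I_\gamma * J$ over $\gamma$. Replace the embedding along $\gamma$ by the map which equals this isomorphism on $J$ and is unchanged above $J$. The new map is onto. It commutes with the embeddings across $\alpha$, since it was altered only below their junction points. Hence the flat bundles extend across $\gamma$, and $\gamma$ can be dropped from the diagram. The remainders of the other curves are not affected by this regluing.
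\end{proof}

\section{Layers persist under cabling}
\label{cabling}

\begin{thm}\textbf{\emph{Layers persist under cabling.}}
\label{step}

Suppose $\{x,y,z\}$ and $\{x,y,R\}$ are triples, and $R$ meets $z$ minimally in $2p > 0$ points.
\begin{enumerate}
\item If there is a seam layer for $(x,y;z)$ and $p = 1$, then there are seam layers for $(R,y;x)$ and for $(R,x;y)$.
\item If there is a seam layer for $(x,y;z)$ and $p \geq 2$, then there is a wave layer for $(R;x,y)$.
\item If there is a wave layer for $(x;y,z)$, then there is a wave layer for $(R;x,y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $S = S(x,y)$. In case (3), take $y$ to be disjoint from the source $s$. Then in all cases $s$ lies in $S$, and $\delta$ is an essential arc of $S$ disjoint from $z$. Isotope $R$ in $S$ so that it meets $\delta$ minimally, in $k$ points, and meets $s$ in $k$ arcs running from $A$ to $B$. In cases (1) and (2) we have $k = p$. In case (3) we have $k = 2p$. So $k = 1$ in case (1), and $k \geq 2$ otherwise. The curve $R$ cuts $s$ into $k+1$ rectangular \emph{strips}.

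Lemma \ref{strips} below provides a flat bundle over $S$ and flat sections $\sigma$ over the two pairs of pants of $S - R$. We extend this bundle over the leaf through the source, after enlarging its fiber.

Orient $y$ and $z$, and let $\chi \colon H_1(H) \to \mathbb{Z}$ be the homomorphism with $\chi(y) = \chi(z) = 1$. The group $\pi_1(S)$ has a free basis $w_1, w_2, w_3$ consisting of loops homotopic to $z$ and to the two copies of $y$, with these orientations. Let $g_1, g_2, g_3$ be their holonomies in the bundle of Lemma \ref{strips}. Stack copies of the fiber indexed by $j \in \mathbb{Z}$, and add two endpoints. Let $w_i$ act on the $j$-th copy by $g_{i+j}$, with subscripts taken modulo 3. This defines a larger flat bundle over $S$, which contains the original one as its $0$-th copy. Shifting the copies shows that the holonomies of $w_1, w_2, w_3$ are now all conjugate to one homeomorphism $f$.

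In cases (1) and (2), the bottom $\BB$ is $S$. In case (3), it is obtained from $S$ by identifying the two copies of $y$. These have conjugate holonomies, so in all cases we get a flat bundle over $\BB$. Extend it trivially over the sphere $\TT$, which meets $\BB$ in a disk.

Over the surface $Q$ of Lemma \ref{leaf}, take the pullback of the flat bundle over $H$ with holonomy $\ell \mapsto f^{\chi(\ell)}$. By Lemma \ref{leaf}, each cusp curve has holonomy conjugate to $f$, both in $Q$ and in $\TT \cup \BB$. So these bundles can be glued to form a flat bundle over the whole leaf through $s$.

Trivialize the bundle over $s$. The sections $\sigma$ assign a level to each strip, and by Lemma \ref{strips} exactly one strip $s'$ has the highest level. Let $\tau$ be the flat section over $\TT$ which takes this value over $s$. Apply Lemma \ref{trim}, with $\beta' = R$ in cases (1) and (2), and $\beta' = R \cup y$ in case (3).

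The result is a pinched layer with source $s'$, whose curves are $R$, $x$ and possibly $y$. The holonomy of $R$ is trivial, because its remainder lies between two sections in the $0$-th copy. Let $P$ be the pair of pants containing $s'$, and let $\delta' = \delta \cap s'$. Choose $\phi \colon H_1(H) \to \mathbb{Z}$ nonzero with $\phi(R) = 0$. Since $R$ forms a basis with each of $x$ and $y$, both $\phi(x)$ and $\phi(y)$ are nonzero.

In cases (2) and (3), $\delta'$ has both ends on $R$. It is essential in $P$, so surgery on $R$ along $\delta'$ yields the other two boundary curves of $P$, which are $x$ and $y$. Neither of these contains a side of $s'$. Erase them one at a time by Theorem \ref{erase}. What is left is a wave layer for $(R;x,y)$.

In case (1), use Lemma \ref{strips} to make $s'$ the strip adjacent to $y$. Then $\delta'$ joins $R$ to $y$ in $P$, so the bandsum along $\delta'$ is $x$. Erasing $x$ leaves a seam layer for $(R,y;x)$. Choosing the other strip gives a seam layer for $(R,x;y)$.
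\end{proof}

\begin{lem}\textbf{\emph{One strip can be made highest.}}
\label{strips}

Suppose $R$ cuts a four-holed sphere $S$ into two pairs of pants, and $\delta$ is a properly embedded arc meeting $R$ minimally in $k \geq 1$ points. Then there is a flat bundle over $S$ with trivial holonomy around $R$, and a flat section $\sigma$ over each pair of pants, such that:
\begin{enumerate}
\item The two sections are different along $R$.
\item In a flat trivialization over $\delta$, the maximum of $\sigma$ is attained on exactly one of the $k+1$ subarcs into which $R$ cuts $\delta$.
\item If $k \geq 2$, this subarc has both ends on $R$. If $k = 1$, it can be taken to be either subarc.
\end{enumerate}
\end{lem}

\begin{proof}
Take hyperbolic generators of a rank two Schottky group in $PSL_2(\mathbb{R})$. Lift them to homeomorphisms $g$ and $g'$ of the universal cover $\mathbb{R}$ of the circle, choosing the lifts which have fixed points. Let $c$ be a fixed point of $g$, and let $c' < c$ be a fixed point of $g'$. The group $\langle g,g' \rangle$ is free and acts on $[-\infty,\infty]$. The stabilizer of $c$ is $\langle g \rangle$, because this is already true in the circle.

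Name the pairs of pants $P$ and $P'$. If $k$ is even, let $P'$ be the one which contains the two end subarcs of $\delta$. If $k$ is odd, name them in either order.

Capping $R$ by a disk turns $P$ and $P'$ into annuli. Give these annuli flat bundles with holonomies $g$ and $g'$, and glue their restrictions to $P$ and $P'$ along the trivial bundle over $R$. The points $c$ and $c'$ determine flat sections over $P$ and $P'$, which proves (1). Along $R$ the section over $P$ is the higher one, so the maximum in (2) is attained only on subarcs in $P$.

A subarc of $\delta$ with both ends on $R$ is essential in its pair of pants. In the trivialization over $R$, transport along it is $g^{\pm 1}$ if it lies in $P$, and $g'^{\pm 1}$ if it lies in $P'$. Use the first point of $\delta \cap R$ to trivialize the bundle over $\delta$. The levels of the subarcs in $P$ then have the form $w(c)$, where $w$ runs through certain initial segments of one word in which $g^{\pm 1}$ and $g'^{\pm 1}$ alternate. If $w$ and $w'$ belong to different subarcs in $P$, then $w^{-1}w'$ is a reduced word containing $g'^{\pm 1}$, so it does not fix $c$. Hence these levels are distinct, which proves (2).

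If $k$ is even, every subarc in $P$ has both ends on $R$. If $k = 1$, the maximum is on the subarc in $P$, and $P$ could be chosen freely. Finally, suppose $k \geq 3$ is odd. Then $P$ contains exactly one end subarc, which we may take to be the first. Its level is $c$, and the next subarc in $P$ has level $g'^{\pm 1}(c) \neq c$. After replacing $g'$ by its inverse if necessary, this level is greater than $c$. So the maximum is not on the end subarc.
\end{proof}

\section{The first cabling yields seam layers}
\label{first}

\begin{thm}\textbf{\emph{The first cabling yields seam layers.}}
\label{root}

Suppose $\{x,y,R\}$ is a triple, $A$ and $B$ bound a complete set of meridian disks of $H$ with $|A \cap x| = |B \cap y| = 1$ and $A \cap y = B \cap x = \emptyset$, and $R$ is not primitive in $H$. Then there is a seam layer for $(R,y;x)$. By symmetry, there is also one for $(R,x;y)$.
\end{thm}

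\begin{proof}
We put the regions of the diagram in a linear order, build a layer from this order, and then replace $A$ by a bandsum. The order is a stacking in the sense of Louder and Wilton \cite{LW17}, and the way it produces intervals follows \cite{Li22}.

In $S = S(x,y)$, the curve $A$ becomes an arc joining the two copies of $x$, and $B$ becomes an arc joining the two copies of $y$. View $S$ as a pillowcase in which these arcs and $R$ are straight. Then $R$ meets $A$ and $B$ alternately.

Let $P$ and $P'$ be the two pairs of pants of $S - R$. The set $(A \cup B) \cap P$ consists of an arc of $A$ from $x$ to $R$, an arc of $B$ from $y$ to $R$, and $\nu$ parallel arcs which have both ends on $R$ and separate $x$ from $y$. Since $R$ is not primitive, $\nu > 0$. Listed from $x$ to $y$, the parallel arcs lie alternately on $B$ and $A$, beginning with $B$ and ending with $A$. So $P$ is cut into disks $r_0, \dots, r_\nu$, with $r_0$ adjacent to $x$ and $r_\nu$ adjacent to $y$.

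The pillowcase has a rotation which preserves $R$ and exchanges $P$ with $P'$. It preserves each of the arcs $A \cap S$ and $B \cap S$, and exchanges the two sides of each. Let $r_j' \subset P'$ be the image of $r_j$. Take $\beta = R \cup y$. The regions of $(A \cup B, \beta)$ are $r_0 \cup r_0'$ and the disks $r_j$ and $r_j'$ with $j \geq 1$. Give $r_j$ the \emph{height} $j$ and $r_j'$ the height $-j$.

Label the sides of $A$ by $A^\pm$ so that $r_\nu$ is on the side $A^+$, and label the sides of $B$ by $B^\pm$ in either way. If an edge of $A$ has height $j$ on the side $A^-$ and height $j'$ on the side $A^+$, set $a(j) = j'$. Define $b$ from the edges of $B$ in the same manner.

Both partial maps are well defined and strictly increasing. The map $a$ fixes $0$, and its other edges join disjoint pairs of consecutive nonzero integers. The map $b$ fixes $\pm \nu$, and its other edges join pairs of consecutive integers, which are disjoint except for $\{-1,0\}$ and $\{0,1\}$. The rotation shows that $r_0$ and $r_0'$ meet opposite sides of $B$, so either $b$ or $b^{-1}$ sends $-1, 0$ to $0, 1$. Extend $a$ and $b$ to increasing homeomorphisms of $\mathbb{R}$. Since $a(\nu-1) = \nu$, we can do this with $a(\nu) = \nu+1$.

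Over the region of height $j$, place the trivial bundle with fiber $[j,\nu]$. Across $A$, the map $a^{-1}$ embeds the fiber on the side $A^+$ as a lower segment of the fiber on the side $A^-$, with remainder $[\nu-1,\nu]$. Across $B$, the map $b$ identifies the two fibers, since $b(\nu) = \nu$.

Across $R$ and $y$ use inclusions. To see that this is consistent, follow one of these curves. At each crossing, the heights on its two sides are changed by the same increasing map. So the side with the greater height is the same all along the curve, and the two heights never agree, since they differ along a side of $r_\nu$. Condition (3) of Definition \ref{layer def} holds, except that the remainder along $B$ is a point. The only region whose fiber is a point is $r_\nu$. It is a hexagon whose sides lie, in order, on
\[ y, \quad B^-, \quad R, \quad A^+, \quad R, \quad B^+. \]

Let $e$ be the side of $r_\nu$ on $R$ which joins $A^+$ to $B^+$. Let $\Pi$ be a thin neighborhood of $A^+ \cup e \cup B^+$ in $\Sigma$ cut along $A \cup B$. Then $\Pi$ is a pair of pants, and its third boundary curve $C$ is a bandsum of $A$ and $B$. So $B$ and $C$ bound a complete set of meridian disks of $H$.

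Over $\Pi$, lengthen each fiber $[j,\nu]$ to $[j,\nu+1]$. Since $a(\nu) = \nu+1$, the map $a$ now identifies the fibers on the two sides of $A$, and $A$ can be dropped. Along both $B$ and $C$, the long side is the one facing $\Pi$, and the remainder is $[\nu,\nu+1]$ with trivial holonomy. So we have a layer over $(B \cup C, R \cup y)$.

Its fiber is a point only over $r_\nu - \Pi$. This is a rectangle with sides on $y$, $B$, $R$ and $C$, in that order. The arc across it from $y$ to $R$ lies in $P$, so the bandsum along this arc is $x$.
\end{proof}

\section{Tunnels with a nonintegral slope, and the tunnels that remain}
\label{end}

\begin{proof}[Proof of Theorem \emph{\ref{main}}]
Use the notation of Theorem \ref{CM}, and let $i \geq 1$ be the least index with $m_i \notin \mathbb{Z}$. Then $p_j = 1$ for $1 \leq j < i$, and $p_i \geq 2$.

Since $x_1 = R_0$, Theorem \ref{root} gives a seam layer for $(x_1,y_1;z_1)$. Repeated use of Theorem \ref{step}(1) gives a seam layer for $(x_i,y_i;z_i)$. Then Theorem \ref{step}(2) gives a wave layer for $(R_i;x_i,y_i)$.

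If $j < n$, a wave layer for $(R_j;x_j,y_j)$ is a wave layer for $(x_{j+1};y_{j+1},z_{j+1})$. So Theorem \ref{step}(3) gives a wave layer for $(R_{j+1};x_{j+1},y_{j+1})$, whatever the value of $m_{j+1}$. By induction there is a wave layer for $(R_n;x_n,y_n)$, and Theorem \ref{foliar} applies.
\end{proof}

A foliation which is linear of rational slope on the boundary can be capped by disks in the filled manifold, and it stays taut. A manifold with a co-oriented taut foliation is not an L-space \cite{OS04, Bo16, KR17}. This gives the first two corollaries.

\begin{cor}\textbf{\emph{Only the distinguished slope fails to give a taut foliation.}}

Suppose $H[R]$ is the exterior of a knot in $S^3$, and the tunnel dual to $R$ has $m_i \notin \mathbb{Z}$ for some $i \geq 1$. Then a Dehn filling of $H[R]$ has a co-oriented taut foliation if and only if it is not an L-space. This happens for every slope except the one determined by the distinguished wave based at $R$.
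\end{cor}

\begin{proof}
By \cite[Section 5]{B20}, the distinguished wave determines the meridian. That filling is $S^3$. All the others are covered by Theorem \ref{main}.
\end{proof}

\begin{cor}\textbf{\emph{Tunnels of L-space knots have integral slopes.}}

If a knot in $S^3$ has a nontrivial L-space surgery, then each of its unknotting tunnels has $m_i \in \mathbb{Z}$ for all $i \geq 1$.
\end{cor}

\begin{cor}\textbf{\emph{Almost all tunnels belong to persistently foliar knots.}}

Fix $n \geq 1$, the class $m_0$, and the binary parameters. Among the tunnels for which $m_1, \dots, m_n$ have numerators and denominators of absolute value at most $N$, the proportion whose knots are not persistently foliar is $O(N^{-n})$.
\end{cor}

\begin{proof}
By the parameterization of \cite{CM09}, the $m_i$ range independently over the fractions with odd numerator. The number of these within the bound grows like $N^2$, and only $O(N)$ of them are integers.
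\end{proof}

\begin{rem}
Together with \cite{Ly25}, Theorem \ref{main} confines any tunnel-number-one counterexample to the conjecture of Delman and Roberts to the knots which are not (1,1) knots, and whose tunnels all have integral slopes $m_1, \dots, m_n$. For such a tunnel our induction produces only seam layers. One side of the source then stays on a meridian, and that meridian cannot be erased. This is unavoidable for L-space knots. A complete solution will have to use the values of the integers $m_i$, and the class $m_0$, which play no part in the argument given here.
\end{rem}

\begin{thebibliography}{BGW13}

\bibitem[B20]{B20} J. Berge, \emph{Distinguished waves and slopes in genus two}, arXiv:2011.11697.

\bibitem[Bo16]{Bo16} J. Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. \textbf{26} (2016).

\bibitem[BGW13]{BGW13} S. Boyer, C. McA. Gordon and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013), 1213--1245.

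\bibitem[C01]{C01} D. Calegari, \emph{Leafwise smoothing laminations}, Algebr. Geom. Topol. \textbf{1} (2001).

\bibitem[CM09]{CM09} S. Cho and D. McCullough, \emph{The tree of knot tunnels}, Geom. Topol. \textbf{13} (2009), 769--815.

\bibitem[CM09b]{CM09b} S. Cho and D. McCullough, \emph{Cabling sequences of tunnels of torus knots}, Algebr. Geom. Topol. \textbf{9} (2009).

\bibitem[DR20]{DR20} C. Delman and R. Roberts, \emph{Taut foliations from double-diamond replacements}, arXiv:1907.01899.

\bibitem[DR21]{DR21} C. Delman and R. Roberts, \emph{Persistently foliar composite knots}, Algebr. Geom. Topol. \textbf{21} (2021).

\bibitem[D20]{D20} N. Dunfield, \emph{Floer homology, group orderability, and taut foliations of hyperbolic 3-manifolds}, arXiv:1904.04628.

\bibitem[G92]{G92} D. Gabai, \emph{Taut foliations of 3-manifolds and suspensions of $S^1$}, Ann. Inst. Fourier \textbf{42} (1992).

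\bibitem[J15]{J15} A. Juh\'asz, \emph{A survey of Heegaard Floer homology}, in New ideas in low dimensional topology, World Scientific, 2015.

\bibitem[KR17]{KR17} W. Kazez and R. Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. \textbf{21} (2017).

\bibitem[Li22]{Li22} T. Li, \emph{Taut foliations of 3-manifolds with Heegaard genus two}, arXiv:2202.00737.

\bibitem[LW17]{LW17} L. Louder and H. Wilton, \emph{Stackings and the $W$-cycles conjecture}, Canad. Math. Bull. \textbf{60} (2017).

\bibitem[Ly25]{Ly25} Q. Lyu, \emph{(1,1) non-L-space knots are persistently foliar}, arXiv:2510.11533.

\bibitem[N26]{N26} Z. Nie, \emph{Positive braid closures and taut foliations}, arXiv:2602.17863.

\bibitem[OS04]{OS04} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004).

\bibitem[S24]{S24} D. Santoro, \emph{Taut foliations from knot diagrams}, arXiv:2402.01225.

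\end{thebibliography}

\end{document}
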